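\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{hyp}{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}
\setcounter{section}{-1}
\title{On Evolutionary Problems with Rough Moving Boundaries and Interfaces.}
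\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider symmetric hyperbolic systems of constant multiplicities with a
non-characteristic moving boundary or interface. We prove that the uniform
Kreiss--Lopatinskii condition implies well-posedness in $L^2$, without loss of
derivatives, as soon as the normal and the velocity of the boundary are Dini
continuous. The established theory requires them to be Lipschitz continuous.
The proof neither flattens the boundary nor constructs a Kreiss symmetrizer.
As an application we solve Maxwell's equations for two dielectrics separated by
an interface of this regularity moving at any subluminal speed. For a perfect
mirror, in contrast, the energy estimate can fail for H\"older continuous
velocities.
\end{abstract}

{\footnotesize\noindent\textbf{Keywords and phrases:} non-autonomous
evolutionary problems, moving interfaces, Kreiss--Lopatinskii condition,
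Cauchy data spaces, Maxwell's equations

\noindent\textbf{Mathematics subject classification 2020:} 35L50, 35R05, 35R37,
35Q61\par}

\tableofcontents

\section{Introduction}

Many linear models of mathematical physics take the form
\begin{equation}\label{eq:evo}
(\partial_0M_0+M_1+A)u=f,
\end{equation}
where $\partial_0$ is the time derivative, $A$ is skew-selfadjoint, and the
bounded operators $M_0,M_1$ describe the medium. For time-dependent media,
Picard, Trostorff, Waurick and Wehowski \cite{PTWW} derived well-posedness from
a positivity condition and Lipschitz continuity of $t\mapsto M_0(t)$ in the
operator norm; see \cite{Wau} for an extension. A moving boundary or interface
fits this setting only after it has been brought to rest by a change of
variables. That route is proposed in \cite{PTWW} for Maxwell's equations with a
moving body, a problem studied by Cooper and Strauss \cite{CS}. It puts the
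velocity of the boundary into the leading coefficients, so that the Lipschitz
hypothesis becomes a bound on the acceleration.

The general theory of hyperbolic boundary problems has the same limitation. For
constant coefficients and a flat boundary, the $L^2$-estimate
\eqref{eq:main} below is characterized by an algebraic condition, the uniform
Kreiss--Lopatinskii condition. Kreiss \cite{Kre} proved that this condition
also suffices for smooth strictly hyperbolic problems. M\'etivier extended his
theorem to constant multiplicities \cite{Met00} and to Lipschitz coefficients
\cite{Met01}; we refer to \cite{BS} for a full account. These results rest on
pseudo- or paradifferential symmetrizers on a flattened boundary, which has to
be of class $C^{1,1}$ in space-time. Less is needed if the estimate can be
obtained by integration by parts, as for dissipative boundary conditions. For
general boundary conditions we know of no result on $C^{1,\alpha}$ boundaries,
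$\alpha<1$, in several space dimensions. There are two apparent obstacles.
Flattening such a boundary produces H\"older coefficients, for which even the
Cauchy problem can be ill-posed \cite{CDS}. Moreover, for Lipschitz boundaries
the theorem is false, since a single corner can destroy well-posedness
\cite{Osh,SS}.

The purpose of this paper is to show that for symmetric systems no bound on
acceleration or curvature is needed. Kreiss' theorem holds, with Lipschitz
coefficients in the interior, for every moving boundary or interface whose
space-time normal is Dini continuous (Theorem~\ref{thm:main}). This includes
$C^{1,\alpha}$ for every $\alpha>0$. The Lopatinskii condition is essential
here. A perfect mirror conserves energy in its rest frame but violates that
condition, and for it even the interior estimate can fail if $\alpha<1/2$
(Proposition~\ref{prop:mirror}).

As in \cite{PTWW}, the only source of positivity is the energy identity in an
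exponentially weighted space. We use it to study the space $\cC$ of boundary
values of all solutions above a nearly flat graph. The energy flux is
non-negative on $\cC$. Convolving solutions in the original coordinates, we show
that $\cC$ is almost invariant under tangential Fourier multipliers and under
the normalized normal derivative. We also show that $\cC$ contains almost no
exponentially growing modes. An algebraic lemma then forces $\cC$ to be close,
in operator norm, to its counterpart for a half-space. The boundary condition
enters only afterwards, through a Neumann series.

Several tools are borrowed. The algebraic lemma is a Hilbert space valued form
of the uniqueness of invariant maximal semidefinite subspaces under the sign
condition of Ran and Rodman \cite{RR}. Testing with analytic solutions goes back
to Holmgren, and the localization in frequency is an instance of the
Allan--Douglas local principle.

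Section~\ref{sec:pre} contains the linear algebra. The solution theory and the
example are given in Section~\ref{sec:main}. Section~\ref{sec:max} treats
Maxwell's equations with a moving interface, a case of \eqref{eq:evo} in which
$M_0$ may be nowhere continuous in the operator norm.

\section{Preliminaries}\label{sec:pre}

We write the points of $\R^{1+d}$ as $X=(X_0,\dots,X_d)=(t,x)=(z,y)$, where
$t=X_0$ and $y=X_d$, and we set $D=-\ii\nabla_z$. The $L^2$-norm is denoted by
$|\cdot|$. The space $L^2_\rho=e^{\rho t}L^2$ carries the norm
$|u|_\rho=|e^{-\rho t}u|$.

Let $\A=(A_0,\dots,A_d)$ be Hermitian $N\times N$ matrices such that $A_0>0$ and
$J:=A_d$ is invertible. Let $\pi_\pm$ be the projectors onto the positive and
negative spectral subspaces of $J$. We call a subspace \emph{non-negative} if
$\langle v|Jv\rangle\ge0$ on it. For $\zeta\in\R^d$ and $\gamma\ge0$ we put
\begin{equation}\label{eq:a}
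a(\zeta,\gamma)=A_d^{-1}\Big(\sum_{j<d}\zeta_jA_j-\ii\gamma A_0\Big),
\end{equation}
so that $\sum_jA_j\partial_j+\gamma A_0=J(\partial_y+\ii a(D,\gamma))$. By
$\Pi(\zeta,\gamma)$ we denote the Riesz projector of $a(\zeta,\gamma)$ for the
eigenvalues in the open upper half-plane.

For $\gamma>0$ let $\E(\zeta,\gamma)$ be the sum of the root spaces for the open
lower half-plane. Solutions of $v'+\ii av=0$ satisfy
$\langle v|Jv\rangle'=-2\gamma\langle v|A_0v\rangle$. Hence $a$ has no real
eigenvalue, and $J$ is positive definite on $\E$ and negative definite on
$\ran\Pi$. In particular, $\dim\E=\operatorname{rank}\pi_+$. For $\gamma=0$ the
matrix $Ja$ is Hermitian. Thus the root spaces of two eigenvalues $\eta,\eta'$
are $J$-orthogonal unless $\eta'=\bar\eta$.

\begin{defn}
A tuple $\A$ as above satisfies the \emph{block condition} if the following
holds for each $\zeta\ne0$ and each real eigenvalue $\eta$ of $a(\zeta,0)$. Let
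$Z$ be the restriction of $a(\zeta,0)-\eta$ to the root space. Then all Jordan
blocks of $Z$ have the same size $m$, and the form
$\langle v|JZ^{m-1}v\rangle$ is semidefinite on the root space.
\end{defn}

The next lemma is essentially known, cf.\ \cite{Met00}.

\begin{lem}\label{lem:mult}
If the eigenvalues of $A_0^{-1}\sum_{j\ge1}\xi_jA_j$ have constant
multiplicities for $\xi\in\R^d\setminus\{0\}$, then the block condition holds.
\end{lem}
\begin{proof}
After a congruence we have $A_0=1$. For a real eigenvalue $\eta$ the vector
$(\zeta_1,\dots,\zeta_{d-1},-\eta)$ is not zero. For real $s$ near $\eta$ we
therefore have
\[
(a-s)^{-1}J^{-1}=\Big(\sum_{j<d}\zeta_jA_j-sA_d\Big)^{-1}
=\sum_l\frac{P_l(s)}{\zeta_0+\lambda_l(s)}
\]
with distinct analytic eigenvalues $\lambda_l$ and analytic orthogonal
projectors $P_l$. Exactly one denominator vanishes at $\eta$, say to order $m$.
Taking determinants shows that the root space has dimension
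$m\operatorname{rank}P_l$. Let $P_\eta$ be the Riesz projector onto it.
Comparing the poles gives $Z^m=0$ and $Z^{m-1}P_\eta J^{-1}=cP_l(\eta)$ with a
real $c\neq0$. So there are $\operatorname{rank}P_l$ blocks of size $m$ and no
others, and $JZ^{m-1}P_\eta=cJP_l(\eta)J$ is semidefinite.
\end{proof}

From now on the block condition is assumed. For a real eigenvalue $\eta$ we set
$i_\eta=(m-1)/2$ if $m$ is odd and the above form is non-negative, and
$i_\eta=\lceil m/2\rceil$ otherwise. We define $\E(\zeta,0)$ as the sum of the
spaces $\ran Z^{i_\eta}$ and of the root spaces for the open lower half-plane.
By the orthogonality of the root spaces and the choice of $i_\eta$, this space
is non-negative. Let
\[
K=\{\theta=(\zeta,\gamma)\mid|\zeta|^2+\gamma^2=1,\ \gamma\ge0\}.
\]

\begin{lem}\label{lem:rigid}
Let $\theta=(\zeta,\gamma)\in K$, let $\cH$ be a Hilbert space, and let
$\cN\subseteq\cH\otimes\C^N$ be a non-negative subspace invariant under
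$a(\theta)$. If $\gamma=0$, assume also that $\Pi(\theta)\cN=\{0\}$. Then
$\cN\subseteq\cH\otimes\E(\theta)$.
\end{lem}
\begin{proof}
Riesz projectors are polynomials in $a(\theta)$ and so leave $\cN$ invariant. If
$\gamma>0$, then $J$ is negative definite on $\Pi(\theta)\cN\subseteq\cN$, which
is therefore zero. For $\gamma=0$ it remains to consider a vector
$0\ne u\in\cN$ in the root space of a real eigenvalue $\eta$. The
Cauchy--Schwarz inequality for the seminorm $|v|_J=\langle v|Jv\rangle^{1/2}$ on
$\cN$ gives
\[
|Z^nu|_J^2=\langle u|JZ^{2n}u\rangle\le|u|_J\,|Z^{2n}u|_J .
\]
As $Z$ is nilpotent, iteration yields $|Z^nu|_J=0$, and hence
$\langle u|JZ^nu\rangle=0$, for all $n\ge1$.

Write $u=Z^iv$ with $v\notin\ran Z=\ker Z^{m-1}$. Since $J$ is non-degenerate on
the root space and $JZ^{m-1}$ is semidefinite there, we have
$\langle v|JZ^{m-1}v\rangle\ne0$. If $2i\le m-1$, this number equals
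$\langle u|JZ^{m-1-2i}u\rangle$. That is possible only if $2i=m-1$ and the
number is positive. Thus $i\ge i_\eta$ in every case.
\end{proof}

\begin{cor}\label{cor:cont}
The space $\E(\theta)$ depends continuously on $\theta\in K$, and $\pi_+$ maps it
bijectively onto $\ran\pi_+$.
\end{cor}
\begin{proof}
Continuity is clear for $\gamma>0$. Let $\E'$ be a limit of spaces
$\E(\theta_n)$, where $\gamma_n>0$ and $\theta_n\to(\zeta,0)$. Then $\E'$ is
non-negative and invariant under $a(\zeta,0)$, whose spectrum on $\E'$ lies in
the closed lower half-plane. Lemma~\ref{lem:rigid} gives
$\E'\subseteq\E(\zeta,0)$. Now $\pi_+$ is injective on non-negative subspaces
and $\dim\E'=\operatorname{rank}\pi_+$. So equality holds, and both assertions
follow.
\end{proof}

We embed $\R^d$ densely into $K$ by $\zeta\mapsto(\zeta,1)/|(\zeta,1)|$. Every
$m\in C(K)$ then defines a Fourier multiplier $m(D)$ on $L^2(\R^d)$. We need two
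more facts on multipliers. The first is the commutator theorem of Calder\'on and
Coifman--Meyer.

\begin{prop}[\cite{Cal,CM}]\label{prop:comm}
Let $T$ be a Fourier multiplier on $\R^{1+d}$ whose scalar symbol satisfies
$|\partial^\alpha m(\Xi)|\le C_\alpha(1+|\Xi|)^{-|\alpha|}$ for all $\alpha$.
Then $\|\partial_j[A,T]\|_{L(L^2)}\le C\|A\|_{W^{1,\infty}}$, where $C$ depends
only on $d$ and the $C_\alpha$.
\end{prop}

\begin{lem}\label{lem:taylor}
Let $m(q,\zeta)$ be measurable in $\zeta\in\R^d$, holomorphic in $q$ on a fixed
polydisc about $q^0$, and bounded by $M$. If $\|q(\cdot)-q^0\|_\infty\le\delta$
and $\delta$ is small, then the operator
$h\mapsto\big(z\mapsto(m(q(z),D)h)(z)\big)$ differs from $m(q^0,D)$ by at most
$CM\delta$ in $L(L^2)$.
\end{lem}
\begin{proof}
Expand $m$ in powers of $q-q^0$, and apply Cauchy's estimates and Plancherel's
theorem to each term.
\end{proof}

\section{Space-time boundary and transmission problems}\label{sec:main}

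\subsection*{The problem class}

Let $F\colon\R^{1+d}\to\R$, $\Sigma=\{F=0\}$, $\cO^\pm=\{\pm F>0\}$ and
$\nu=\nabla F/|\nabla F|$. We consider the problem
\begin{equation}\label{eq:problem}
L^\pm u^\pm:=\Big(\sum_{j=0}^d\partial_jA_j^\pm+M_1^\pm\Big)u^\pm=f^\pm
\ \text{ in }\cO^\pm,\qquad B(g^+,g^-)=b\ \text{ on }\Sigma,
\end{equation}
for functions $u^\pm$ with values in $\C^{N^\pm}$. The choice $N^-=0$ gives a
boundary value problem in $\cO^+$. The function $g^\pm$ is the \emph{trace} of
$u^\pm$. By this we mean that, after extension of $u^\pm$ and $f^\pm$ by zero,
\begin{equation}\label{eq:trace}
L^\pm u^\pm=f^\pm\pm\sum_j\nu_jA_j^\pm g^\pm\dd S
\end{equation}
holds in the sense of distributions on $\R^{1+d}$, with the surface measure
$\mathrm{d}S$ of $\Sigma$.

Consider a constant quadruple $(\A^+,\A^-,\nu,B)$ in which $\nu$ has a non-zero
spatial part. A rotation of $x$ followed by a shear $y\mapsto y-vt$ takes the
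half-space $\nu\cdot X>0$ to $y>0$. On the minus side we also reflect $y$. We
call the quadruple \emph{admissible} if both transformed tuples are as in
Section~\ref{sec:pre} and satisfy the block condition, and if
\begin{equation}\label{eq:ukl}
B\colon\E^+(\theta)\times\E^-(\theta)\to\C^l\ \text{ is bijective for every }
\theta\in K.
\end{equation}
Here $l$ is the number of rows of $B$. Condition \eqref{eq:ukl} is the uniform
Kreiss--Lopatinskii condition.

\begin{hyp}
\leavevmode
\begin{enumerate}
\item[(a)] $F$ is $C^1$ with bounded gradient, $\inf(|F|+|\nabla_xF|)>0$, and
$\nabla F$ has a concave, non-decreasing modulus of continuity $\omega$ with
\[
\int_0^1\omega(r)\,\frac{\mathrm{d}r}{r}<\infty .
\]
\item[(b)] The $A_j^\pm$ are Hermitian, bounded and Lipschitz on $\R^{1+d}$, and
$A_0^\pm\ge c>0$. The $M_1^\pm$ are bounded and measurable, and $B$ is uniformly
continuous on $\Sigma$.
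\item[(c)] The values of $(\A^+,\A^-,\nu,B)$ on $\Sigma$ lie in a compact set of
admissible quadruples.
\end{enumerate}
\end{hyp}

Enlarging $\omega$, we may assume that $\omega(r)\ge\sqrt r$ for $r\le1$.

\subsection*{Cauchy data above a graph}

We fix $\omega$ and a constant tuple $\A^0$ satisfying the block condition. The
symbols $J,\pi_\pm,\Pi,\E$ refer to $\A^0$. A \emph{$\delta$-configuration}
consists of Hermitian coefficients with $\|\A-\A^0\|_{W^{1,\infty}}\le\delta$ and
a function $\phi\in C^1(\R^d)$ whose gradient is bounded by $\delta$ and has the
modulus $\omega$. Throughout, $\delta$ is small and constants do not depend on
the configuration. We put
\[
\cO=\{y>\phi(z)\},\qquad\Sigma=\partial\cO,\qquad P=\sum_j\partial_jA_j+A_0,
\]
and identify $X=(z,\phi(z))\in\Sigma$ with $z$. For a pair $q=(\A,p)$ let
$J_q=A_d-\sum_{j<d}p_jA_j$. We write $q(z)=(\A(X),\nabla\phi(z))$ and
$q^0=(\A^0,0)$.

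Let $\mathcal W$ be the space of all $u\in L^2(\cO)$ with $f:=Pu\in L^2(\cO)$
and with a trace $g\in L^2(\R^d)$. We denote the zero extension of $u$ by $U$
and set $h=J_{q(z)}g$. Then \eqref{eq:trace} reads
\begin{equation}\label{eq:green}
\int_\cO\Big(-\sum_j\partial_jV\,A_j+VA_0\Big)u=\int_\cO Vf+\int_\Sigma Vh\dd z .
\end{equation}
By a cut-off argument this holds for all smooth matrix functions $V$ lying in
$H^1(\cO)$. We shall often use the majorant
\[
W_r(Y)=r^{-d}(1+|Y|/r)^{-d-2}\qquad(0<r\le1).
\]
By Schur's test, a kernel bounded by $W_r(X-X')$ defines an operator of norm
$O(1)$ on $L^2(\Sigma)$. Between $L^2(\Sigma)$ and $L^2(\cO)$, in either
direction, the norm is $O(\sqrt r)$.

Our first aim is to express averages of $u$ through $g$. Choose an even
$0\le\beta\in C_c^\infty(-1,1)$ with integral one, and let
\[
\Theta(z,y)=(4\pi)^{-d/2}e^{-|z|^2/4}\beta(y),\qquad
\Theta_r=r^{-d-1}\Theta(\cdot/r).
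\]
For $r\in[0,1]$ and a constant, not necessarily Hermitian tuple $\A$ near $\A^0$
we define, with $a$ as in \eqref{eq:a},
\begin{gather*}
e(z,y)=(2\pi)^{-d}\int e^{\ii z\cdot\zeta-|\zeta|^2}e^{-\ii ya(\zeta,r)}A_d^{-1}\dd\zeta,\\
k^-(z,y)=\int_{-\infty}^ye(z,y-s)\beta(s)\dd s,\qquad
k^+(z,y)=-\int_y^\infty e(z,y-s)\beta(s)\dd s,
\end{gather*}
and $k=k^--k^+$.

\begin{lem}\label{lem:kernel}
We have
\begin{equation}\label{eq:kernel}
\sum_jA_j\partial_jk^\pm+rA_0k^\pm=\sum_j\partial_jk^\pm A_j+rk^\pm A_0=\Theta .
\end{equation}
For some $c>0$, the function $k^\pm$ and each of its derivatives with respect to
$z,y,\A,r$ are $O(e^{-c|(z,y)|^2})$ on the set $\pm y\ge-1-c|z|$. The function
$k$ is holomorphic in $(y,\A)$ and obeys the same bounds for complex $y$ with
$|y|\le1+c|z|$. For $r=0$ it is even in $(z,y)$.
\end{lem}
\begin{proof}
The function $e$ solves both equations in \eqref{eq:kernel} with right-hand side
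zero, and $e(z,0)A_d\beta(y)=\Theta(z,y)$. This gives \eqref{eq:kernel}.
Shifting $\zeta$ to $\zeta+\ii z/2$, we find for complex $y$ that
\[
|e(z,y)|\le C\exp\big(-|z|^2/4+C|y|(1+|z|+|y|)\big).
\]
Derivatives only add polynomial factors. The bounds follow, because $k^\pm$
vanishes for $\pm y\ge1$. Evenness follows from $a(-\zeta,0)=-a(\zeta,0)$.
\end{proof}

We write $k^\pm_{r,X}=r^{-d}k^\pm(\cdot/r)$ for the rescaled kernels formed with
$r$ and $\A(X)$, and likewise $k_{r,X}$.

\begin{lem}\label{lem:rep}
Let $u\in\mathcal W$ and $|\alpha|\le1$. Then for $X\in\Sigma$
\[
(\partial^\alpha\Theta_r*U)(X)=\int_\Sigma\partial^\alpha k^-_{r,X}(X-X')h(z')\dd z'+R(z),
\]
where $|R|\le Cr^{1/2-|\alpha|}(|f|+\delta|u|)$ in $L^2(\R^d)$.
\end{lem}
\begin{proof}
For $X'\in\overline\cO$ the point $X-X'$ lies in the region where $k^-$ decays.
So we may use $V(X')=\partial^\alpha k^-_{r,X}(X-X')$ in \eqref{eq:green}. Since
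$|\A(X')-\A(X)|\le C\delta|X-X'|$, equation \eqref{eq:kernel} shows that the
bracket in \eqref{eq:green} equals
$\partial^\alpha\Theta_r(X-X')+O(\delta r^{-|\alpha|}W_r)$. Schur's test gives
the assertion.
\end{proof}

\begin{prop}\label{prop:energy}
Every $u\in\mathcal W$ satisfies
\begin{equation}\label{eq:energy}
\Big\langle u\Big|\Big(2A_0+\sum_j(\partial_jA_j)\Big)u\Big\rangle
=2\Re\langle u|f\rangle+\langle g|J_{q(z)}g\rangle .
\end{equation}
For all $f\in L^2(\cO)$ and $b\in L^2(\R^d;\ran\pi_+)$ there is exactly one
$u\in\mathcal W$ with $Pu=f$ and $\pi_+g=b$, and $|u|+|g|\le C(|f|+|b|)$.
\end{prop}
\begin{proof}
The kernels $k^-_{r,X}(X-X')$ on $\Sigma\times\Sigma$ are $O(W_r)$. As $r\to0$,
their integrals over $z'$ converge boundedly to $\int k^-(w,p\cdot w)\dd w$,
where $(\A,p)=q(z)$ and $k^-$ is formed with $r=0$. Integrating
\eqref{eq:kernel} over the half-space $y<p\cdot w$ shows that this limit is
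$\frac12J_{q(z)}^{-1}$. By Lemma~\ref{lem:rep} and the continuity of
translations in $L^2$,
\begin{equation}\label{eq:half}
(\Theta_r*U)|_\Sigma\to\tfrac12g\quad\text{in }L^2(\R^d).
\end{equation}
We test \eqref{eq:trace} with $\Theta_r*U$ and take twice the real part. The
left-hand side is
\[
\big\langle U\big|(P+P^*)(\Theta_r*U)+[\Theta_r*,P]U\big\rangle,
\]
and the commutator term tends to zero by Friedrichs' lemma. Together with
\eqref{eq:half} this proves \eqref{eq:energy}. Uniqueness and the estimate
follow, since $\langle g|J_{q(z)}g\rangle\le C|\pi_+g|^2-c|g|^2$.

For $v\in C_c^\infty(\R^{1+d})$, integration by parts gives in the same way
\[
|v|_{L^2(\cO)}+|v|_{L^2(\Sigma)}
\le C\big(|P^*v|_{L^2(\cO)}+|\pi_-J_{q(z)}v|_{L^2(\Sigma)}\big).
\]
Riesz' theorem therefore provides $u$ and $g_-=\pi_-g_-$ in $L^2$ with
\[
\langle P^*v|u\rangle-\langle\pi_-J_{q(z)}v|g_-\rangle
=\langle v|f\rangle+\langle v|J_{q(z)}b\rangle
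\]
for all such $v$. This says that $Pu=f$ with trace $b+g_-$.
\end{proof}

The \emph{Cauchy data space} is $\cC=\{g\mid u\in\mathcal W,\ Pu=0\}$. By
Proposition~\ref{prop:energy} it is the range of a uniformly bounded operator
$G$ on $L^2(\R^d;\ran\pi_+)$ with $\pi_+G=1$. In particular, it is closed.
Moreover,
\begin{equation}\label{eq:flux}
|u|\le C|g|,\qquad\langle g|Jg\rangle\ge-C\delta|g|^2\qquad(g\in\cC).
\end{equation}

The next lemma is the main step. With $a$ formed from $\A^0$ and
$\lambda(\zeta)=\int_0^1e^{-r^2|\zeta|^2}\dd r$ we set
\[
m_j(\zeta)=\lambda(\zeta)\zeta_j\quad(0\le j<d),\qquad
m_d(\zeta)=-\lambda(\zeta)a(\zeta,1).
\]

\begin{lem}\label{lem:inv}
For $0\le j\le d$ we have $\dist(m_j(D)g,\cC)\le o(1)|g|$ as $\delta\to0$,
uniformly over all $\delta$-configurations and all $g\in\cC$.
\end{lem}
\begin{proof}
Let $Pu=0$, $|g|=1$ and $0<r_1<1$. Let $T$ be convolution with
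$\int_{r_1}^1\partial_j\Theta_r\dd r$, and define on $\overline\cO$
\[
u^\sharp(X)=TU(X)-\int_{r_1}^1\int_\Sigma\partial_jk^+_{r,X'}(X-X')h(z')\dd z'\dd r .
\]
Here $X-X'$ lies in the region where $k^+$ decays, so $u^\sharp\in H^1(\cO)$.
The following estimates are uniform in $r_1$.

\emph{The equation for $u^\sharp$.} Let $h_\Sigma$ be the measure $h\dd z$ on
$\Sigma$. Then $PTU=Th_\Sigma+[P,T]U$. Proposition~\ref{prop:comm}, applied to
$\A-\A^0$, shows that the commutator term is $O(\delta)$ in $L^2$. By
\eqref{eq:kernel},
\[
P\,\partial_jk^+_{r,X'}(\cdot-X')=\partial_j\Theta_r(\cdot-X')+O(\delta r^{-1}W_r)
\quad\text{on }\cO .
\]
Hence $Th_\Sigma$ cancels, and
$|Pu^\sharp|\le C\delta+C\delta\int_0^1r^{-1/2}\dd r$.
Proposition~\ref{prop:energy} now yields
\begin{equation}\label{eq:sharp}
\dist(u^\sharp|_\Sigma,\cC)\le C\delta .
\end{equation}

\emph{The trace of $u^\sharp$.} We apply Lemma~\ref{lem:rep} to $TU$. In the
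second term of $u^\sharp$ we replace $k^+_{r,X'}$ by $k^+_{r,X}$, which changes
the kernel by $O(\delta W_r)$. Up to $O(\delta)$ in $L^2$, the trace is then
\[
\int_{r_1}^1\int\partial_jk_{r,X}\big(z-z',\phi(z)-\phi(z')\big)h(z')\dd z'\dd r .
\]
Next we replace $\phi(z)-\phi(z')$ by $\nabla\phi(z)\cdot(z-z')$. Since
$\omega(rs)\le(1+s)\omega(r)$, the kernel changes by
$O(r^{-1}\min\{\delta,\omega(r)\}W_r)$. By the Dini condition the resulting
error is $o(1)$. What remains is $m(q(z),D)h$, where
\[
m(q,\zeta)=\int_{r_1}^1\int e^{-\ii r\zeta\cdot w}\,(\partial_jk)(w,p\cdot w)\dd w\,
\frac{\mathrm{d}r}{r},\qquad q=(\A,p),
\]
and $k$ is formed with $\A$ and $r$. For $r=0$ the function $\partial_jk$ is
odd. The inner integral is therefore
$O(r+\min\{r|\zeta|,(r|\zeta|)^{-1}\})$. So $m$ is bounded and holomorphic for
$q$ near $q^0$, and Lemma~\ref{lem:taylor} gives
$u^\sharp|_\Sigma=m(q^0,D)Jg+o(1)$.

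\emph{The symbol.} From the definition of $k$ and $a(r\zeta,r)=ra(\zeta,1)$ we
obtain
\[
m(q^0,\zeta)J=\ii\,\frac{m_j(\zeta)}{\lambda(\zeta)}
\int_{r_1}^1e^{-r^2|\zeta|^2}\int e^{\ii sra(\zeta,1)}\beta(s)\dd s\dd r .
\]
We let $r_1\to0$ in \eqref{eq:sharp}. If $\beta$ is supported in
$[-\kappa,\kappa]$, the limiting symbol differs from $\ii m_j$ by at most
\[
C\kappa\int_0^1r(1+|\zeta|)^2e^{Cr|\zeta|-r^2|\zeta|^2}\dd r\le C\kappa,
\]
with $C$ independent of $\beta$. It remains to let first $\delta$ and then
$\kappa$ tend to zero.
\end{proof}

To apply Lemma~\ref{lem:rigid} we still have to exclude growing modes.

\begin{lem}\label{lem:grow}
Let $|\zeta^0|=1$. For every small $r_0>0$ there is a continuous matrix function
$M_{r_0}$ on $K$ such that $M_{r_0}(\zeta^0,0)=\Pi(\zeta^0,0)$ and
\[
|M_{r_0}(D)g|\le C\Big(\delta+\int_0^{r_0}\omega(r)\,\frac{\mathrm{d}r}{r}\Big)|g|
\qquad(g\in\cC).
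\]
The constant does not depend on $r_0$.
\end{lem}
\begin{proof}
Let $a_q(\zeta)=J_q^{-1}\sum_{j<d}\zeta_jA_j$. Fix a contour in the open upper
half-plane which encloses the eigenvalues of $a(\zeta^0,0)$ lying there. It
defines a Riesz projector $\Pi_q(\zeta)$ of $a_q(\zeta)$ which is holomorphic
near $(q^0,\zeta^0)$. We extend it homogeneously of degree zero in $\zeta$.

The numbers $\ell_n=\omega(e^{-n/(2d+6)})$ are non-increasing and summable, so
that $n\ell_n\to0$. By \cite[Theorem~1.4.2]{Hor} there is a function $\psi\ge0$,
supported near $\zeta^0$ and positive at $\zeta^0$, with
$|\partial^\alpha\psi|\le C(C/\ell_n)^{|\alpha|}$ for $|\alpha|\le n$ and all
$n$. We normalize it by $\int_0^\infty\psi(r\zeta^0)\dd r/r=1$. Put
\[
v_q(w,s)=(2\pi)^{-d}\int e^{\ii w\cdot\zeta}e^{\ii sa_q(\zeta)}\Pi_q(\zeta)
J_q^{-1}\psi(\zeta)\dd\zeta .
\]
This function and its derivatives decrease rapidly on every half-space
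$s\ge-s_0$. Using Cauchy's estimates and $n\le C/\ell_n$, and integrating by
parts $n$ times, we find there
\begin{equation}\label{eq:tail}
|v_q(w,s)|\le C_{s_0}e^{-cs}\big(C_0/(\ell_n|w|)\big)^n\qquad(n\ge1),
\end{equation}
with $C_0$ independent of $s_0$.

For small $r$ choose $n=\lceil(d+3)\log(1/r)\rceil$ and $R=3C_0/\ell_n$. Then
$\ell_n$ is comparable to $\omega(\sqrt r)\ge r^{1/4}$. Consequently
\[
R\le Cr^{-1/4},\qquad R\,\omega(2Rr)\le C,\qquad R/\log(1/r)\to\infty\quad(r\to0).
\]
Using \eqref{eq:tail} with this $n$ for $|w|\ge R$, and the factor $e^{-cs}$ for
$s\ge R$, we obtain
\begin{equation}\label{eq:tail2}
|v_q(w,s)|\le Cr(1+|w|+|s|)^{-d-2}\qquad(s\ge-s_0,\ \max\{|w|,s\}\ge R).
\end{equation}

Fix $X\in\Sigma$ and $q=q(z)$. Let $\chi\in C_c^\infty$ equal one for
$|w|,|s|\le1$ and vanish for $|w|\ge2$. We insert
\[
V(X')=r^{-d}\chi\Big(\frac wR,\frac sR\Big)v_q(w,s),\qquad w=\frac{z-z'}r,\quad
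s=\frac{y'-\phi(z)-\nabla\phi(z)\cdot(z'-z)}r
\]
into \eqref{eq:green}. On $\overline\cO\cap\operatorname{supp}V$ we have
$s\ge-2R\,\omega(2Rr)\ge-s_0$ for a fixed $s_0$. Without the cut-off, $V$ would
solve $\sum_j\partial_jV\,A_j(X)=0$. By \eqref{eq:tail2} and the Lipschitz bound
for $\A$, the bracket in \eqref{eq:green} is therefore $O(W_r)$. On $\Sigma$ we
have $|s|\le|w|(1+|w|)\omega(r)$, whence
$V=r^{-d}v_q(w,0)+O(\omega(r)W_r)$. Thus
\[
\big|\big(\Pi_qJ_q^{-1}\big)_{q=q(z)}(D)\,\psi(rD)h\big|
\le C\big(\sqrt r\,|u|+\omega(r)|h|\big)\le C\omega(r)|g|,
\]
where the operator is understood as in Lemma~\ref{lem:taylor}. We integrate over
$(0,r_0)$ with respect to $\mathrm{d}r/r$ and apply that lemma. The assertion
follows with the symbol
$M_{r_0}=\Pi_{q^0}(\zeta)\int_0^{r_0}\psi(r\zeta)\dd r/r$, which is homogeneous
of degree zero for large $\zeta$.
\end{proof}

Let $G^0$ be the Fourier multiplier whose symbol is the inverse of
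$\pi_+|_{\E(\theta)}$. This symbol is continuous on $K$ by
Corollary~\ref{cor:cont}.

\begin{thm}[Stability of the Cauchy data]\label{thm:stab}
We have $\|G-G^0\|_{L(L^2)}\to0$ as $\delta\to0$, uniformly over all
$\delta$-configurations.
\end{thm}
\begin{proof}
Take a sequence of configurations with $\delta_n\to0$. Let $\mathfrak B$ be the
$C^*$-algebra of bounded sequences in $L(L^2(\R^d))$ modulo null sequences. The
orthogonal projectors onto the Cauchy data spaces define an $N\times N$ matrix
$Q$ over $\mathfrak B$, which is again an orthogonal projector. The multipliers
from $C(K)$ belong to $\mathfrak B$ as constant sequences. By \eqref{eq:flux}
and Lemma~\ref{lem:inv},
\[
QJQ\ge0,\qquad(1-Q)m_jQ=0\quad(0\le j\le d).
\]

The function $|\zeta|\lambda(\zeta)=\int_0^{|\zeta|}e^{-r^2}\dd r$ is bounded and
strictly increasing in $|\zeta|$. Hence $m_0,\dots,m_{d-1}$ extend to real
continuous functions which separate the points of $K$. Being selfadjoint, they
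commute with $Q$. By the Stone--Weierstrass theorem, $C(K)$ is central in the
$C^*$-algebra $\mathfrak A$ generated by $C(K)$ and the entries of $Q$.
Furthermore, $m_d$ is the product of $a(\theta)$ with a continuous scalar
function without zeros on $K$.

Let $\Phi$ be an irreducible representation of $\mathfrak A$ on a Hilbert space
$\cH$. On $C(K)$ it is the evaluation at some point $\theta=(\zeta,\gamma)$. So
$\cN=\ran\Phi(Q)\subseteq\cH\otimes\C^N$ is non-negative and invariant under
$a(\theta)$. If $\gamma=0$, Lemma~\ref{lem:grow} gives
\[
\|\Pi(\theta)\Phi(Q)\|\le C\int_0^{r_0}\omega(r)\,\frac{\mathrm{d}r}{r}
\]
for all small $r_0$, that is, $\Pi(\theta)\cN=\{0\}$. By Lemma~\ref{lem:rigid} we
have $\cN\subseteq\cH\otimes\E(\theta)$, and so $\Phi((1-G^0\pi_+)Q)=0$.
Irreducible representations separate the points of $\mathfrak A$, whence
$(1-G^0\pi_+)Q=0$. Since $G-G^0=(1-G^0\pi_+)G$, the theorem follows.
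\end{proof}

\subsection*{Well-posedness and causality}

We return to \eqref{eq:problem} and write $u=(u^+,u^-)$, and likewise $f$ and
$g$.

\begin{thm}[Solution theory]\label{thm:main}
Assume the hypotheses (a)--(c). Then there are $\rho_0,C>0$ with the following
property. For all $\rho\ge\rho_0$, $f^\pm\in L^2_\rho(\cO^\pm)$ and
$b\in L^2_\rho(\Sigma)$, problem \eqref{eq:problem} has exactly one solution
$u^\pm\in L^2_\rho(\cO^\pm)$ with traces in $L^2_\rho(\Sigma)$, and
\begin{equation}\label{eq:main}
\rho|u|_\rho^2+|g|_\rho^2\le C\big(\rho^{-1}|f|_\rho^2+|b|_\rho^2\big).
\end{equation}
The constants depend only on the bounds and moduli in (a), (b) and on the
compact set in (c).
\end{thm}
\begin{proof}
For large $\rho$ the terms $M_1^\pm$ can be added by a Neumann series, so we
assume that they vanish.

\emph{The model problem.} Fix an admissible quadruple with boundary matrix
$B^0$, and use its coordinates. Consider a graph which, together with
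coefficients $\A^\pm$, forms a $\delta$-configuration on either side, and let
$\|B-B^0\|_\infty\le\delta$. By \eqref{eq:ukl} and Corollary~\ref{cor:cont}, the
multiplier $B^0(G^{0,+}\oplus G^{0,-})$ is invertible in $L^2$. By
Theorem~\ref{thm:stab}, so is $B(G^+\oplus G^-)$ for small $\delta$, with a
uniform bound. We solve $P^\pm u^\pm=f^\pm$ by Proposition~\ref{prop:energy} and
then correct the boundary values by an element of $\cC^+\times\cC^-$. Thus the
problem $P^\pm u^\pm=f^\pm$, $Bg=b$ is uniquely solvable, and
$|u|+|g|\le C(|f|+|b|)$.

\emph{Reduction to the model.} By (c), finitely many such models suffice to
approximate all values of $(\A^+,\A^-,\nu,B)$ within a small fraction of the
respective $\delta$. In each ball of a sufficiently small, fixed radius centered
on $\Sigma$, the surface is then a graph in the coordinates of one of the
models, and $\nabla\phi$, $\A^\pm-\A^{0,\pm}$, $B-B^0$ are small compared with
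$\delta$. We extend $\A^\pm$ from the ball by composition with the metric
projection, and we extend $B$ by $B^0$. We extend $\phi$ from a concentric
smaller ball by cutting off its difference from its tangent plane. As $\omega$ is
concave, this multiplies the modulus by a constant independent of the radius. We
use this larger modulus in the models from the outset.

The substitution $u(X)=e^{\rho t}\tilde u(\rho X)$ turns $L^\pm$ into
$\rho P^\pm$. It divides the Lipschitz constants of the coefficients by $\rho$
and does not increase the modulus of $\nabla\phi$. For large $\rho$ we arrive at
the model problem. Scaling back proves the theorem for each of the extended
local problems, with uniform constants.

\emph{Patching.} Choose functions $\chi_i$ with $\sum_i\chi_i^2=1$, uniformly
bounded gradients and supports of bounded overlap. Each support is to lie in one
of the above balls or to be disjoint from $\Sigma$. In the second case the local
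problem is $L^\pm u=f$ on $\R^{1+d}$, for which the assertion is Friedrichs'
theorem \cite[Chapter~2]{BS}. We apply the local estimates to $\chi_iu$ and sum.
The commutators contribute $C\rho^{-1}|u|_\rho^2$, which is absorbed for large
$\rho$. This proves \eqref{eq:main} and uniqueness.

If $S_i$ are the local solution operators, then
$\sum_i\chi_iS_i(\chi_if,\chi_ib)$ solves \eqref{eq:problem} up to an error of
relative size $O(1/\rho)$ in the norm on the right of \eqref{eq:main}. A Neumann
series gives existence.
\end{proof}

\begin{thm}[Causality]\label{thm:causal}
If the data belong to $L^2_\rho\cap L^2_{\rho'}$ with $\rho'>\rho\ge\rho_0$, then
the two solutions agree. If the data vanish for $t<t_0$, then so does the
solution.
\end{thm}
\begin{proof}
By iteration it suffices to consider $\rho'\le(1+c)\rho$ with a small fixed $c$.
Let $u$ be the solution in $L^2_\rho$. We apply \eqref{eq:main} to $w_nu$, where
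$w_n=\exp(-(\rho'-\rho)\max\{t,-n\})$. As $|w_n'|\le c\rho w_n$, the commutator
can be absorbed. Letting $n\to\infty$ shows $u,g\in L^2_{\rho'}$, and the first
assertion follows from uniqueness. If the data vanish for $t<t_0$, then
$e^{\rho't_0}|u|_{\rho'}$ stays bounded as $\rho'\to\infty$. This gives the
second assertion.
\end{proof}

\subsection*{An illustrative example}

One might expect the interior part of \eqref{eq:main} to persist for conditions
which violate \eqref{eq:ukl} but conserve energy in the rest frame of the
boundary. This is not so. Consider in two space dimensions
\begin{equation}\label{eq:mirror}
\Box w:=(\partial_t^2-\partial_x^2-\partial_y^2)w=f\ \text{ for }y>\phi(t),\qquad
\partial_yw+\dot\phi\,\partial_tw=0\ \text{ for }y=\phi(t).
\end{equation}
This describes one polarization of the electromagnetic field in front of a
moving perfect conductor. If $|\dot\phi|\le1/2$ and $\ddot\phi$ is bounded,
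multiplication by $\partial_tw+\dot\phi\,\partial_yw$ gives
\begin{equation}\label{eq:weak}
\rho|\nabla_{t,x,y}w|_\rho\le C|f|_\rho\qquad(\rho\ge\rho_0).
\end{equation}

\begin{prop}\label{prop:mirror}
Let $0<\alpha<1/2$. There is a compactly supported $\phi\in C^{1,\alpha}(\R)$
with $|\dot\phi|\le1/2$ for which no constants $C,\rho_0$ make \eqref{eq:weak}
valid for all $H^2$-solutions of \eqref{eq:mirror} with compact support in time.
\end{prop}
\begin{proof}
We use parametric resonance. First let $\phi=\epsilon\sin2t$ with a small
$\epsilon>0$, and put $\sigma=\epsilon^2/2$. For $l=1,3$ let $k_l$ be the square
root of $1+(\sigma-\ii l)^2$ with positive real part. Then
$k_1=\epsilon e^{-\ii\pi/4}+O(\epsilon^3)$ and $k_3=-\ii\sqrt8+O(\sigma)$, and
$\Re k_3$ is comparable to $\sigma$. The function
\[
W=\Re\sum_{l=1,3}c_le^{(\sigma-\ii l)t-k_ly},\qquad
c_1=e^{3\pi\ii/8},\quad c_3=-\ii\epsilon c_1/k_3,
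\]
solves $(\partial_t^2-\partial_y^2+1)W=0$. On the boundary
\[
e^{-\sigma t}(\partial_y+\dot\phi\,\partial_t)W
=\Re\big((\ii\epsilon\bar c_1-k_1c_1)e^{-\ii t}
-(\ii\epsilon c_1+k_3c_3)e^{-3\ii t}\big)+O(\epsilon^2)=O(\epsilon^2).
\]
Let $0\ne\chi\in C_c^\infty(-1,1)$ and $0<\kappa\le\sigma$. Applied to
$\chi(\kappa t)W$, the boundary operator gives $e^{\sigma t}b(t)$, where $b$ and
its first two derivatives are $O(\epsilon^2)$. Choose $\psi\in C_c^\infty(\R)$
with $\psi(0)=0$ and $\psi'(0)=1$. Then
\[
w=\chi(\kappa x)e^{\ii x}\Big(\chi(\kappa t)W
-\frac{e^{\sigma t}b(t)}{1-\dot\phi(t)^2}\,\psi(y-\phi(t))\Big)
\]
satisfies the boundary condition exactly. We have
$|\nabla w|_\sigma\ge c\kappa^{-1}\epsilon^{-1/2}$ and
$|\Box w|_\sigma\le C\kappa^{-1}(\epsilon^2+\kappa\epsilon^{-1/2})$, and so
\begin{equation}\label{eq:ratio}
\frac{|\Box w|_\sigma}{\sigma|\nabla w|_\sigma}\le C(\epsilon^{1/2}+\kappa/\sigma).
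\end{equation}
This quotient is unchanged if $w,\phi,\sigma$ are replaced by
$w(\lambda\,\cdot)$, $\lambda^{-1}\phi(\lambda\,\cdot)$, $\rho=\lambda\sigma$.

Fix $\alpha<\alpha'<1/2$ and take $\lambda_n=2^n$,
$\epsilon_n=\lambda_n^{-\alpha'}$ and $\kappa_n=\sigma_n\rho_n^{-1/2}$. Then
$\rho_n$ grows geometrically and \eqref{eq:ratio} tends to zero. The $n$-th
solution is supported in a time interval of length $2\rho_n^{-1/2}$. Cut off
outside an interval of twice this length, the $n$-th motion has
$C^{1,\alpha}$-norm $O(\lambda_n^{\alpha-\alpha'})$. Both the lengths and the
norms are summable. We translate the intervals so that they become adjacent and
let $\phi$ be the sum of the motions over all large $n$.
\end{proof}

\section{An application to Maxwell's equations with a moving interface}
\label{sec:max}

Let $d=3$ and let $\Sigma$ satisfy hypothesis (a). We denote by
$n=\nabla_xF/|\nabla_xF|$ its spatial normal, by $v=-\partial_0F/|\nabla_xF|$ its
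normal velocity, and by $[\,\cdot\,]$ the jump across it. Permittivity and
permeability take constant values $\varepsilon^\pm,\mu^\pm>0$ in $\cO^\pm$, and
$c^\pm=(\varepsilon^\pm\mu^\pm)^{-1/2}$. We consider
\begin{equation}\label{eq:maxwell}
\left(\partial_0\begin{pmatrix}\varepsilon&0\\0&\mu\end{pmatrix}
+\begin{pmatrix}0&-\curl\\ \curl&0\end{pmatrix}\right)
\begin{pmatrix}E\\H\end{pmatrix}=\begin{pmatrix}-j\\0\end{pmatrix}
\end{equation}
in the sense of distributions on $\R^{1+3}$. The charge density $\sigma$ is
determined by $\partial_0\sigma+\dive j=0$. Since $\partial_0$ is injective in
the weighted spaces, solutions in $L^2_\rho$ satisfy $\dive\varepsilon E=\sigma$
and $\dive\mu H=0$.

To remove the characteristic speed zero we use Picard's extended Maxwell system
\cite{Pic}. With two additional scalar unknowns $p,q$ it reads, in $\cO^\pm$,
\begin{equation}\label{eq:ext}
\begin{aligned}
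\varepsilon\partial_0E-\curl H+\nabla p&=-j,&
\mu\partial_0p+\dive E&=\sigma/\varepsilon,\\
\mu\partial_0H+\curl E+\nabla q&=0,&\varepsilon\partial_0q+\dive H&=0 .
\end{aligned}
\end{equation}
We impose the eight conditions
\begin{equation}\label{eq:jump}
[v\varepsilon E+n\times H]_{\mathrm{tan}}=[v\mu H-n\times E]_{\mathrm{tan}}=0,\quad
[n\cdot\varepsilon E]=[n\cdot\mu H]=[p]=[q]=0 .
\end{equation}
Traces of $(E,H)$ are understood as traces of $(E,H,0,0)$ for \eqref{eq:ext}; by
\eqref{eq:half} their last two components vanish. For such fields
\eqref{eq:jump} says precisely that \eqref{eq:maxwell} and the divergence
equations hold across $\Sigma$.

\begin{lem}\label{lem:ukl}
If $c^+\ne c^-$ and $|v|<\min\{c^+,c^-\}$, then the quadruple given by
\eqref{eq:ext}, \eqref{eq:jump} and constant $n,v$ is admissible.
\end{lem}
\begin{proof}
On each side the system is symmetric and has the speeds $\pm c$, both of
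multiplicity four. So the interface is non-characteristic,
Lemma~\ref{lem:mult} applies, and $\dim\E^\pm=4$. It remains to show that $B$ is
injective on $\E^+\times\E^-$.

We may assume that $n=e_3$, $y=x_3-vt$ and $\theta=(\tau,\xi,0,\gamma)$. Put
$s=\gamma+\ii\tau$. Every component of a solution of the homogeneous system
solves the wave equation. Hence the elements of $\E^\pm$ are the traces of
solutions proportional to $e^{st+\ii\xi x_1+k^\pm y}$, where, with $c=c^\pm$,
\[
(1-v^2/c^2)k^\pm+vs/c^2=\mp\kappa^\pm,\qquad
\kappa^\pm=\sqrt{s^2/c^2+(1-v^2/c^2)\xi^2}.
\]
The root has positive real part for $\gamma>0$ and is extended by continuity.
Both $\kappa^\pm$ lie in the same closed quadrant as $s$. As $c^+\ne c^-$, they
do not vanish simultaneously.

Let $w$ be a scalar function of this exponential form with $[w]=0$. Suppose that
\begin{equation}\label{eq:scalar}
\partial_0(\vartheta c^{-2}\partial_0w)-\dive(\vartheta\nabla w)=0
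\end{equation}
holds across the interface, with constants $\vartheta^\pm>0$. The jump relation
then reads $(\vartheta^+\kappa^++\vartheta^-\kappa^-)w|_{y=0}=0$, and so $w=0$.

Now consider an exponential solution of \eqref{eq:ext} with $j=0$, $\sigma=0$
which satisfies \eqref{eq:jump}. The equations
$\partial_0(\varepsilon E)-\curl H+\nabla p=0$ and
$\varepsilon\mu\,\partial_0p+\dive\varepsilon E=0$ hold across the interface.
Thus $p$ solves \eqref{eq:scalar} with $\vartheta=1$ and vanishes, and so does
$q$. The form $-E_2\dd t+\mu H_3\dd x_1-\mu H_1\dd x_3$ is then closed. Since
$(s,\xi)\ne0$, it is the differential of a continuous function $w$ of the same
exponential form. The equation for $E_2$ is \eqref{eq:scalar} with
$\vartheta=1/\mu$. Hence $E_2=H_1=H_3=0$. The other three components vanish by
the same argument with $\vartheta=1/\varepsilon$.
\end{proof}

\begin{thm}\label{thm:maxwell}
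Let $\Sigma$ satisfy hypothesis (a), let $c^+\ne c^-$ and
$\sup_\Sigma|v|<\min\{c^+,c^-\}$. Then for all sufficiently large $\rho$ and all
$j,\sigma\in L^2_\rho$ with $\partial_0\sigma+\dive j=0$, equation
\eqref{eq:maxwell} has exactly one solution $(E,H)\in L^2_\rho$ with traces
$g^\pm\in L^2_\rho(\Sigma)$. The solution operator is causal, and
\[
\rho|(E,H)|_\rho^2+|g|_\rho^2\le C\rho^{-1}\big(|j|_\rho^2+|\sigma|_\rho^2\big).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:ukl}, Theorems~\ref{thm:main} and \ref{thm:causal} apply to
\eqref{eq:ext}, \eqref{eq:jump}. We only have to show that $p=q=0$. With
$Y=-\partial_0^{-1}j\in L^2_\rho$ we have $(j,\sigma)=(-\partial_0Y,\dive Y)$.
Cutting off and mollifying $Y$, we may assume that $j,\sigma\in C_c^\infty$.

Suppose first that $\nabla F$ is smooth with bounded derivatives. By the
classical regularity theory \cite[Chapter~9]{BS} and Theorem~\ref{thm:causal},
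the solution has two derivatives in $L^2_{\rho'}(\cO^\pm)$ for all large
$\rho'$. Since $\partial_0\sigma+\dive j=0$, it follows as in the lemma that $p$
and $q$ solve \eqref{eq:scalar} with $\vartheta=1$. Choose a smooth vector field
$T=\partial_0+\mathbf v\cdot\nabla_x$ with bounded derivatives which is tangent
to $\Sigma$ and satisfies $\sup|\mathbf v|<\min\{c^+,c^-\}$. We multiply the
equation for $p$ by $e^{-2\rho't}\,\overline{Tp}$ and integrate the real part
over $\cO^\pm$. The interface terms cancel, and we obtain
$\rho'|\nabla_{t,x}p|_{\rho'}^2\le C|\nabla_{t,x}p|_{\rho'}^2$. Thus $p=0$, and
likewise $q=0$.

In the general case we mollify $F$. The resulting interfaces satisfy the
hypotheses uniformly and converge to $\Sigma$ in $C^1$. By \eqref{eq:main}, a
subsequence of the corresponding solutions converges weakly in $L^2_\rho$, and
their traces converge weakly in $L^2$ in local graph coordinates. Both
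\eqref{eq:trace} and \eqref{eq:jump} pass to the limit. By uniqueness the limit
is the solution for $\Sigma$, which therefore has $p=q=0$.
\end{proof}

\begin{rem}
In \eqref{eq:maxwell} the interface moves while both media are at rest, as for a
solidification front or a traveling modulation. Perfect conductors are not
covered, and Proposition~\ref{prop:mirror} shows that they cannot be. We leave
open whether Theorem~\ref{thm:main} holds for every $C^1$ boundary. The Dini
condition has been used only in Lemmas~\ref{lem:inv} and \ref{lem:grow}.
\end{rem}

\end{document}
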